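\documentclass[a4paper,fleqn,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\gFW}{g_{\mathrm{FW}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sa}{\mathsf{a}}

\begin{document}

\title{Spatial populations with seed-bank:\\
universality and cluster growth without the mean-field limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
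\maketitle

\begin{abstract}
We study interacting diffusions with a layered seed-bank on the hierarchical group of order $N$. Greven, den Hollander and Oomen proved that, in the limit $N\to\infty$, the rescaled renormalised diffusion function converges to the Fisher-Wright diffusion function. We prove universality for \emph{every fixed} $N\ge2$ and \emph{arbitrary} migration and seed-bank coefficients.

We give an explicit necessary and sufficient criterion for clustering. In the whole clustering regime we prove convergence to the Fisher-Wright diffusion function, with an error bound that is uniform in $N$ and in the coefficients. We also show that the law of the system at large times does not depend on the diffusion function, and we determine the size of the clusters.

The chain of block averages has a continuous scaling limit if and only if the clustering coefficients satisfy $A_{n+1}/A_n\to1$, and the limit is then a time-changed Fisher-Wright diffusion. Letting $N\to\infty$, we recover the mean-field theorem and obtain the same limit for the interaction chain, whose scaling had been left open. The method also covers $\Z^2$.
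\end{abstract}

\section{Background, goals and outline}

\subsection{Background}

\paragraph{Populations with seed-bank.}
Greven, den Hollander and Oomen \cite{GHO22} introduced a system of interacting diffusions in which individuals migrate and resample while active, and may spend long periods asleep in a seed-bank. Locally, either one type takes over (\emph{clustering}) or both types persist (\emph{coexistence}). For an infinite seed-bank, their explicit criterion and the later work \cite{GH22} require regular variation.

In \cite{GHO21} the same authors work on the hierarchical group $\Omega_N$ and let $N\to\infty$. In this limit the block averages form a Markov chain, the \emph{interaction chain}, and level $n$ resamples with a renormalised version $\CF^{(n)}g$ of the diffusion function $g$. In the notation of Section~\ref{s.model}, put $E_k=(1+\sum_{m<k}K_m)^{-1}$ and
\begin{equation}\label{Ainf}
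A_n^\infty=\sum_{k<n}J_k^\infty,\qquad
J_k^\infty=\frac{E_k}{2c_k}\,\frac{E_kc_k+e_k}{E_kc_k+e_k+E_kK_ke_k}.
\end{equation}
Their universality theorem \cite[Section 5.1]{GHO21} says that if $A_n^\infty\to\infty$, then
\begin{equation}\label{old}
A_n^\infty\,\CF^{(n)}g\to\gFW\ \text{ pointwise},\qquad \gFW(x)=x(1-x).
\end{equation}
For finite $N$ and an infinite seed-bank they find the clustering regime for two families of coefficients. They leave open which processes describe the growth of the clusters, even for $N=\infty$ \cite[Section 5.3]{GHO21}.

\paragraph{Populations without seed-bank.}
The prototype of \eqref{old} is in \cite{DG93,BCGH95}. The Fisher-Wright diffusion as a limit of block averages was found by Cox and Griffeath \cite{CGr86} for the voter model on $\Z^2$. For hierarchically interacting diffusions at fixed $N$ it was obtained by Fleischmann and Greven \cite{FG94} and Klenke \cite{K96}, for special classes of kernels. Fast clustering is treated in \cite{K96,EF96}, and recently for Cannings processes in \cite{GH26}. This work rests on coalescing random walks, and on comparison arguments \cite{CFG96} for general $g$.

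\subsection{Goals}

We have three goals, all for general $g$ and without regularity assumptions on the coefficients.
\begin{itemize}
\item[(1)] Decide between clustering and coexistence for every $N$ (Theorem~\ref{T.dich}).
\item[(2)] Remove the limit $N\to\infty$ from \eqref{old}, and extend universality to the law of the system (Theorems~\ref{T.ren} and \ref{T.law}).
\item[(3)] Find the size of the clusters, and the exact range in which the block averages converge to the Fisher-Wright diffusion (Theorems~\ref{T.size} and \ref{T.FW}).
\end{itemize}

The main difficulty is (3). With heavy-tailed wake-up times a lineage is not a random walk on the geographic space, and no local limit theorem is at hand. We avoid systems of many lineages. Instead we follow the martingale formed by the conditional expectations of one component, and compute its quadratic variation from the renewal structure of \emph{two} lineages.

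Several ideas are borrowed. The variance identity behind Theorem~\ref{T.ren} is the finite-$N$ form of the moment relations in \cite{BCGH95,GHO21}. The comparison of $g$ with a quadratic function follows Cox and Greven \cite{CG94}. Instantly coalescing lineages describe the limits in \cite{K96,EF96}. A related martingale on a logarithmic time scale was used by Dunlap and Gu \cite{DuG22} for the two-dimensional stochastic heat equation.

\subsection{Outline}

\begin{itemize}
\item {\bf Part I.} Section~\ref{s.model} defines the model. Sections~\ref{s.univ}--\ref{s.growth} state the results.
\item {\bf Part II.} Section~\ref{s.prep} collects basic estimates. Section~\ref{s.pf1} proves Theorems~\ref{T.dich}--\ref{T.law} and \ref{T.size}. Section~\ref{s.mart} proves a limit theorem for the martingale, and Section~\ref{s.block} transfers it to block averages. Section~\ref{s.cor} proves the corollaries.
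\end{itemize}

\part{MODEL AND MAIN RESULTS}

\section{Model and basic quantities}\label{s.model}

\subsection{Evolution equations}

Let $\G$ be a countably infinite Abelian group. Let $a(\xi,\eta)=a(0,\eta-\xi)$ be a symmetric irreducible kernel with finite total rate, and let $\sa$ be the generator of the associated random walk. The seed-bank has colours $m\in\N_0$, with sizes $K_m>0$ and wake-up rates $\eps_m>0$ such that $\sum_mK_m\eps_m<\infty$. (The theorems also hold with finitely many colours, or none.) Let $\CG$ be the class of Lipschitz functions on $[0,1]$ that vanish at $0$ and $1$ and are positive in between. For $g\in\CG$ and independent Brownian motions $w_\xi$, consider
\begin{equation}\label{SDE}
\begin{aligned}
\d x_\xi&=(\sa x)_\xi\,\d t+\sqrt{g(x_\xi)}\,\d w_\xi+\sum_mK_m\eps_m(y_{\xi,m}-x_\xi)\,\d t,\\
\d y_{\xi,m}&=\eps_m(x_\xi-y_{\xi,m})\,\d t,\qquad \xi\in\G,\ m\in\N_0.
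\end{aligned}
\end{equation}
This system has a unique strong solution with components in $[0,1]$, and the solution is Markov \cite{SS80,GHO22}. Write $(\CA_t)$ for the filtration. Call $\xi\in\G$ an \emph{active} state and $(\xi,m)$ a \emph{dormant} state, and put $z_\xi=x_\xi$, $z_{(\xi,m)}=y_{\xi,m}$.

\paragraph{Hierarchical group.}
Let $\Omega_N=\bigoplus_{\N_0}\Z/N\Z$, $N\ge2$. The $k$-block $B_k$ is the subgroup formed by the first $k$ coordinates. The distance between $\xi$ and $\eta$ is the least $k$ with $\xi-\eta\in B_k$. Let $\Pi_k$ denote averaging over cosets of $B_k$. The model of \cite{GHO21} is
\[
\G=\Omega_N,\qquad \sa=\sum_{j\ge0}c_jN^{-j}(\Pi_{j+1}-I),\qquad \eps_m=e_mN^{-m},
\]
with $c_j>0$ and $\sum_jc_jN^{-j}<\infty$. The \emph{block averages} are
\[
X_k(t)=N^{-k}\sum_{\xi\in B_k}x_\xi(t),\qquad Y_{m,k}(t)=N^{-k}\sum_{\xi\in B_k}y_{\xi,m}(t).
\]

\subsection{Lineages and initial laws}

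A \emph{lineage} $(U_t)$ jumps from $\xi$ to $\eta$ at rate $a(\xi,\eta)$, from $\xi$ to $(\xi,m)$ at rate $K_m\eps_m$, and back at rate $\eps_m$. Let $P_t$ be its semigroup and $p_t$ the restriction of $P_t$ to $\G\times\G$. We write $\bP,\bE$ for lineages and $\E$ for \eqref{SDE}.

Two independent lineages \emph{collide} when they occupy the same active state. Let $L_t$ be the time they spend in collision up to time $t$. With both started at $0$, put
\[
h(t)=\sum_\xi p_t(0,\xi)^2,\qquad H(t)=\int_0^th(s)\,\d s=\bE[L_t].
\]

Put $\bar z_t=P_tz(0)$. An initial law is \emph{admissible with density $\theta$} if it is translation invariant and $\bar z_t(u)\to\theta$ in $L^2$ for every state $u$.

\begin{remark}{\bf [Admissible laws]}
The initial laws of \cite{GHO21} are admissible. They are i.i.d.\ over colonies and $\E[y_{0,m}(0)]$ converges as $m\to\infty$. Indeed, the variance of $\bar z_t(u)$ is at most $\max_\xi\bP_u(U_t\text{ is in colony }\xi)$, which tends to $0$. The mean converges because the colour of a lineage is a Markov chain that is positive recurrent if $\sum_mK_m<\infty$ and null recurrent otherwise.\hfill$\blacksquare$
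\end{remark}

\subsection{Clustering coefficients}

Let $\tau_t$ be the time that a lineage started at $0$ spends active up to time $t$. For $\lambda\ge0$ put
\[
f_\lambda(t)=\bE\big[\e^{-\lambda\tau_t};\,U_t\text{ active}\big],\qquad \ell(t)=\bE[\tau_t]=\int_0^tf_0(s)\,\d s.
\]
Decomposition at the first jump gives the Laplace transform
\begin{equation}\label{Lap}
\hat f_\lambda(q)=\frac1{\lambda+\Psi(q)},\qquad \Psi(q)=q+\sum_m\frac{K_m\eps_mq}{q+\eps_m}.
\end{equation}
Let $\mu$ be the spectral measure of $-\sa$ on $\ell^2(\G)$ at $\delta_0$. Conditioning on $\tau_t$ shows that $p_t$ is obtained by substituting $-\sa$ for $\lambda$ in $f_\lambda(t)$. Hence
\begin{equation}\label{spec}
h(t)=\int f_\lambda(t)^2\,\mu(\d\lambda).
\end{equation}
On $\Omega_N$, the operator $-\sa$ equals $\lambda_k=\sum_{j\ge k}c_jN^{-j}$ on the range of $\Pi_k-\Pi_{k+1}$. So $\mu$ puts mass $\mu_k=(1-N^{-1})N^{-k}$ at $\lambda_k$. Define
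\[
J_k(t)=\mu_k\int_0^tf_{\lambda_k}(s)^2\,\d s,\qquad H_k(t)=\sum_{j<k}J_j(t),\qquad n(t)=\min\{k\colon\lambda_k\ell(t)\le1\}.
\]
Write $J_k=J_k(\infty)$. The \emph{clustering coefficients} are $A_n=\sum_{k<n}J_k$. They are the finite-$N$ versions of \eqref{Ainf}. The level $n(t)$ is the typical distance travelled by a lineage up to time $t$.

\section{Main results: dichotomy and universality}\label{s.univ}

In this section $\G$ is arbitrary.

\begin{theorem}{\bf [Dichotomy]}\label{T.dich}
Let $g\in\CG$.
\begin{itemize}
\item[(a)] If $H(\infty)=\infty$, then $\E[z_u(t)(1-z_v(t))]\to0$ for all states $u,v$, uniformly in the initial state.
\item[(b)] If $H(\infty)<\infty$, then $\liminf_{t\to\infty}\E[\gFW(x_0(t))]>0$ for every admissible law with density in $(0,1)$.
\item[(c)] $H(\infty)=\infty$ if and only if $\int_0^1\d q\int\mu(\d\lambda)\,(\lambda+\Psi(q))^{-2}=\infty$. On $\Omega_N$,
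\[
\text{clustering}\iff A_n\to\infty\iff\sum_{k\ge0}N^{-k}\int_0^1\frac{\d q}{(\lambda_k+\Psi(q))^2}=\infty.
\]
\end{itemize}
\end{theorem}

To renormalise at finite $N$, start all components at $\theta$ and let $\mathcal T$ be an independent exponential time with mean $t$. Put
\[
(\CF_tg)(\theta)=\E[g(x_0(\mathcal T))],\qquad \bar H(t)=\int_0^\infty\e^{-s/t}h(s)\,\d s.
\]
We will see that $\CF_tg$ and $\bar H(t)$ tend to $\CF^{(n)}g$ and $A_n^\infty$ when $N\to\infty$ and $N^{n-1}\ll t\ll N^n$. Define
\[
\delta_c=\max_{x\in[0,1]}\Big[\gFW(x)-\frac{g(x)}c\Big],\qquad \omega_g(y)=\inf_{c>0}\Big[\delta_c+\frac1{cy}\Big].
\]
Since $\delta_c\downarrow0$ as $c\downarrow0$, we have $\omega_g(y)\downarrow0$ as $y\to\infty$. If $g\ge c\,\gFW$, then $\omega_g(y)\le1/(cy)$.

\begin{theorem}{\bf [Renormalised scaling for every $N$]}\label{T.ren}
For all $g\in\CG$ and $t>0$,
\[
0\le\gFW-\bar H(t)\,\CF_tg\le\omega_g(4\bar H(t))\quad\text{on }[0,1].
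\]
Moreover, $\bar H(t)\CF_tg\to\gFW$ uniformly as $t\to\infty$ if and only if $H(\infty)=\infty$.
\end{theorem}

Next, start lineages at $u_1,\dots,u_n$ and merge two lineages as soon as they collide. Let $\mathcal C_t$ be the multiset of their states at time $t$.

\begin{theorem}{\bf [Universality of the law]}\label{T.law}
Suppose that $H(\infty)=\infty$. For all $g\in\CG$ and $n\in\N$,
\[
\lim_{t\to\infty}\ \sup_{z(0)}\ \sup_{u_1,\dots,u_n}\Big|\E\Big[\prod_{i=1}^nz_{u_i}(t)\Big]-\bE\Big[\prod_{v\in\mathcal C_t}z_v(0)\Big]\Big|=0.
\]
\end{theorem}

The second expectation does not involve $g$. So the joint law of finitely many block averages, at levels, positions and colours that may depend on $t$ in any way, is asymptotically independent of $g$.

\section{Main results: cluster growth}\label{s.growth}

In this section $g\in\CG$, $H(\infty)=\infty$, and the initial law is admissible with density $\theta\in(0,1)$. Except in Theorem~\ref{T.Z2}, $\G=\Omega_N$.

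\subsection{Size of the clusters}

\begin{theorem}{\bf [Cluster size]}\label{T.size}
For every choice of levels $k=k(t)$, as $t\to\infty$,
\[
\begin{aligned}
\gFW(X_k(t))\to0\text{ in probability}&\iff H_k(t)/H(t)\to0,\\
X_k(t)\to\theta\text{ in probability}&\iff H_k(t)/H(t)\to1.
\end{aligned}
\]
\end{theorem}

\subsection{Fisher-Wright limit}

Let $W$ solve $\d W=\sqrt{W(1-W)}\,\d w$ with $W(0)=\theta$, and let $W(\infty)\in\{0,1\}$ be its limit.

\begin{theorem}{\bf [Fisher-Wright limit for every $N$]}\label{T.FW}
Suppose that
\begin{equation}\label{Lind}
\lim_{n\to\infty}A_{n+1}/A_n=1.
\end{equation}
Then the following hold as $t\to\infty$.
\begin{itemize}
\item[(a)] The system at time $t$ can be coupled with $W$ so that
\[
\sup_{k\ge0}\Big|X_k(t)-W\Big(\log^+\frac{A_{n(t)}}{A_k}\Big)\Big|\to0\quad\text{in probability}.
\]
\item[(b)] If the colours $m=m(t)$ satisfy $H(1/\eps_m)/H(t)\to\beta\in(0,1)$, then
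\[
\sup_{k\ge0}\big|Y_{m,k}(t)-X_{k\vee n(1/\eps_m)}(t)\big|\to0\quad\text{in probability}.
\]
\item[(c)] Take finitely many $t$-dependent colonies $\xi^i$ whose distances $k_{ij}$ satisfy $A_{k_{ij}}/A_{n(t)}\to\beta_{ij}\in[0,1]$. Then (a) holds jointly for the blocks around them, with Fisher-Wright diffusions $W^i$. Here $W^i$ and $W^j$ agree up to time $\log(1/\beta_{ij})$ and are driven by independent Brownian motions afterwards.
\end{itemize}
Condition \eqref{Lind} is sharp: it holds if and only if $\sup_k|X_{k+1}(t)-X_k(t)|\to0$ in probability.
\end{theorem}

So if \eqref{Lind} fails, no rescaling of the levels gives a continuous limit for the full chain. By (b), the deep seed-banks of a \emph{single} colony record the block averages above it. This is the finite-$N$ form of the behaviour of slow seed-banks in \cite[Section 4.3]{GHO21}.

\subsection{Mean-field limit, explicit coefficients and the plane}

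We quote the following from \cite[Sections 4.3 and 13.2]{GHO21}. Start all components at $\theta$, fix $n\ge2$, and let $N\to\infty$ with $N^{n-1}\ll t_N\ll N^n$. Then $(X_k(t_N))_{k\le n}$ converges in law to the active part $(X^n_k)_{k\le n}$ of the interaction chain, and $\E[g(X_0^n)]=(\CF^{(n)}g)(\theta)$. This is used only for the next corollary, in which clustering at finite $N$ is not assumed.

\begin{corollary}{\bf [Interaction chain]}\label{C.mf}
For $n\ge2$,
\[
0\le\gFW-A_n^\infty\CF^{(n)}g\le\omega_g(4A_n^\infty).
\]
If $A_n^\infty\to\infty$ and $A^\infty_{n+1}/A^\infty_n\to1$, then there are couplings such that
\[
\max_{k\le n}\big|X^n_k-W(\log(A^\infty_n/A^\infty_k))\big|\to0\quad\text{in probability}.
\]
\end{corollary}

\begin{corollary}{\bf [Explicit coefficients]}\label{C.ex}
Fix $N\ge2$.
\begin{itemize}
\item[(a)] Let $K_m\sim\bar Km^{-\alpha}$, $c_k\sim\bar ck^{-\phi}$ and $\log e_m=o(m)$. Then
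\[
J_k\sim(1-N^{-1})^2\,\frac{E_k}{2c_k},\qquad n(t)\sim\log_Nt.
\]
The system clusters if and only if $\varkappa=\min(\alpha,1)+\phi\ge0$, and then \eqref{Lind} holds. As processes in $\beta\in(0,1]$, with levels rounded down,
\[
\begin{aligned}
&\varkappa>0\colon&&X_{\beta\log_Nt}(t)\Rightarrow W(\varkappa\log(1/\beta)),\\
&\varkappa=0,\ \alpha\ne1\colon&&X_{(\log t)^\beta}(t)\Rightarrow W(\log(1/\beta)),\\
&\varkappa=0,\ \alpha=1\colon&&X_{\exp[(\log\log t)^\beta]}(t)\Rightarrow W(\log(1/\beta)).
\end{aligned}
\]
\item[(b)] Let $K_m=K^m$, $e_m=e^m$, $c_k=c^k$ with $K>1$ and $c,Ke<N$. The system clusters if and only if
\begin{equation}\label{expcrit}
\log N\cdot\log(Kc)\le\log c\cdot\log(K^2e).
\end{equation}
In case of equality, \eqref{Lind} holds. In case of strict inequality it fails, and the two alternatives of Theorem~\ref{T.size} occur exactly when $k-n(t)\to-\infty$ and $k-n(t)\to+\infty$, respectively.
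\end{itemize}
\end{corollary}

\begin{remark}{\bf [A boundary case]}
If $K>1$, $Kc=1$ and $K^2e>1$, then \eqref{expcrit} fails for every $N$, although $A_n^\infty\to\infty$. Inequality \eqref{expcrit} already appears in \cite[Section 6.3]{GHO21}, but this case has to be removed from the clustering regime stated in \cite[Section 3.3]{GHO21}.\hfill$\blacksquare$
\end{remark}

The mean-field limit is meant to imitate two-dimensional migration. Our method treats that case directly. Define $r_\beta=r_\beta(t)$ by
\begin{equation}\label{rbeta}
H(r_\beta)=\beta H(t),\qquad\beta\in[0,1].
\end{equation}

\begin{theorem}{\bf [Two dimensions]}\label{T.Z2}
Let $\G=\Z^2$, let $a$ have finite variance, and let the seed-bank be arbitrary. The system clusters if and only if $\int_0^1\d q/\Psi(q)=\infty$. In that case the averages of $x(t)$ over the boxes of radius $\ell(r_\beta)^{1/2}$, $\beta\in(0,1]$, converge to $W(\log(1/\beta))$ in finite-dimensional distributions.
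\end{theorem}

\begin{remark}{\bf [What is not proved]}
When \eqref{Lind} fails, we locate the clusters and prove independence of $g$, but we give no limit law more explicit than the one in Theorem~\ref{T.law}. We do not prove a version of Theorem~\ref{T.ren} at deterministic times.\hfill$\blacksquare$
\end{remark}

\part{PREPARATIONS AND PROOFS}

Below, $\|\cdot\|$ is the norm of $\ell^2(\G)$, $\|\cdot\|_2$ is the norm of $L^2$ for the system, and $*$ is convolution on $[0,\infty)$. Constants $C$ are absolute unless stated otherwise.

\section{Preparation: lineages and moments}\label{s.prep}

\subsection{Lineages}

A function $S$ is \emph{Stieltjes} if $S=b+\hat v$ with $b\ge0$ and $v$ completely monotone. We use the following fact \cite[Theorems 6.2 and 7.3]{SSV12}:
\begin{equation}\label{St}
\text{if $S\not\equiv0$ is Stieltjes, then so is $1/(qS(q))$.}
\end{equation}
Applied to $(\lambda+\Psi(q))/q$, this shows that $f_\lambda$ is completely monotone. By \eqref{spec}, so is $h$. In particular, $h$ is decreasing and convex, and $H$ is concave. Since $\Psi(0+)=0$,
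\begin{equation}\label{fb}
\ell(\infty)=\infty,\qquad\int_0^\infty f_\lambda=\frac1\lambda,\qquad f_\lambda(t)\le\min\Big(1,\frac1{\lambda t}\Big).
\end{equation}
For any starting states, the strong Markov property at the first collision after time $r$ gives
\begin{equation}\label{hit}
H(s)\,\bP(\text{collision during }[r,R])\le\bE[L_{R+s}-L_r].
\end{equation}
Put
\[
\kappa(r)=\sup_{s\le r}sh(s),\qquad F_\lambda(r)=\int_0^rf_\lambda,\qquad \varphi_r(y)=\ell(r)\int\lambda f_\lambda(y)^2\,\mu(\d\lambda).
\]

\begin{lemma}{\bf [Lineage estimates]}\label{L.lin}
For $r>0$ and $T>0$:
\begin{itemize}
\item[(a)] $\ell(r)f_\lambda(r)\le42\,F_\lambda(r)^2/r\le42\int_0^rf_\lambda^2$.
\item[(b)] $\int F_\lambda(r)^2\mu(\d\lambda)\le4r\kappa(r)$ and $r\varphi_r(r)+\int_r^\infty\varphi_r\le C\kappa(r)$.
\item[(c)] $\sup_{u,v}\bP_{u,v}(\text{collision during }[t-T,t])\to0$ as $t\to\infty$.
\end{itemize}
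\end{lemma}

\begin{proof}
(a) Let $q=1/r$. We have $\ell(r)\le\e\hat f_0(q)=\e/\Psi(q)$. Since $f_\lambda$ is decreasing, $\hat f_\lambda(q)\le2F_\lambda(r)$. Since $\Psi$ is concave,
\[
(1-2/\e)\,r^2f_\lambda(r)\le\int_0^\infty yf_\lambda(y)\e^{-qy}\,\d y=\Psi'(q)\hat f_\lambda(q)^2\le r\Psi(q)\hat f_\lambda(q)^2.
\]
These three bounds give the first inequality. The second is Cauchy-Schwarz.

(b) By Cauchy-Schwarz, $F_\lambda(r)^2\le2r^{1/2}\int_0^rs^{1/2}f_\lambda(s)^2\d s$. Integrate over $\mu$ and use $h(s)\le\kappa(r)/s$ to get the first bound. By \eqref{fb}, both $r\lambda f_\lambda(r)^2$ and $\int_r^\infty\lambda f_\lambda^2$ are at most $f_\lambda(r)$. Now use (a) and the first bound.

(c) The operator $p_s$ is positive semi-definite, so $p_s(\eta,\xi)\le p(s):=p_s(0,0)$. Since $\G$ is infinite and $a$ is irreducible, $\mu(\{0\})=0$. Hence $p(s)\downarrow0$ by \eqref{fb}. For a dormant state $u$ of colour $m$, Chebyshev's integral inequality gives
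\[
P_s(u,\xi)\le\int_0^s\eps_m\e^{-\eps_my}p(s-y)\,\d y\le\frac1s\int_0^sp.
\]
So from any starting states the probability of being in collision at time $s$ is at most $s^{-1}\int_0^sp\to0$. Apply \eqref{hit} with $s=1$.
\end{proof}

\subsection{Moments}

The drift in \eqref{SDE} is the generator of a lineage. Variation of constants gives
\begin{equation}\label{mild}
x_\xi(t)=\bar z_t(\xi)+\sum_\eta\int_0^tp_{t-s}(\xi,\eta)\sqrt{g(x_\eta(s))}\,\d w_\eta(s).
\end{equation}
For a translation invariant initial law put $\bar g(t)=\E[g(x_0(t))]$. Then
\begin{equation}\label{var}
(h*\bar g)(t)=\E[\gFW(\bar z_t(0))]-\E[\gFW(x_0(t))]\le\tfrac14.
\end{equation}

\begin{lemma}{\bf [Mean resampling]}\label{L.w}
Let the initial law be translation invariant. Then $\int_I\bar g\le R/(2H(R))$ for every interval $I$ of length at most $R$. If $0<R\le R'\le t$ and $\varphi\ge0$ is non-increasing on $[R,R']$, then
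\[
\int_R^{R'}\varphi(y)\bar g(t-y)\,\d y\le\frac1{2H(R)}\Big[R\varphi(R)+\int_R^{R'}\varphi\Big].
\]
\end{lemma}

\begin{proof}
By \eqref{var}, $H(R)\int_b^{b+R}\bar g\le\int_b^{b+2R}h*\bar g\le R/2$. For the second claim, bound $\varphi$ by $\varphi(jR)$ on $[jR,(j+1)R]$ and sum over $j\ge1$.
\end{proof}

By It\^o's formula, $\Phi_t(u_1,\dots,u_n)=\E[\prod_iz_{u_i}(t)]$ solves the backward equation of $n$ independent lineages, with a source term that vanishes unless two of the $u_i$ are the same active state. For $\psi_t(u,v)=\E[z_u(t)(1-z_v(t))]$ the source term at $u=v=\xi$ is $-\E[g(x_\xi(t))]$. Dynkin's formula applies, since a lineage makes finitely many jumps in expectation in bounded time. For every $c>0$ it gives
\begin{equation}\label{FK}
\begin{aligned}
\psi_t(u,v)={}&\bE_{u,v}\big[\e^{-cL_t}\psi_0(U_t,U'_t)\big]\\
&+\bE_{u,v}\int_0^t\e^{-cL_s}\,\E\big[(c\gFW-g)(x_{U_s}(t-s))\big]\,\d L_s.
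\end{aligned}
\end{equation}

\section{Proofs: dichotomy, universality and cluster size}\label{s.pf1}

\begin{proof}[Proof of Theorem~\ref{T.dich}]
(a) Since $c\gFW-g\le c\delta_c$, \eqref{FK} gives
\begin{equation}\label{up}
\psi_t(u,v)\le\bE_{u,v}[\e^{-cL_t}]+\delta_c.
\end{equation}
The difference of the two colonies, together with the two colours, is an irreducible Markov chain. Its Green function at the collision state is $H(\infty)$. So if $H(\infty)=\infty$, then $L_\infty=\infty$ a.s.\ from all starting states. Let $t\to\infty$ and then $c\downarrow0$.

(b) Take $c$ with $g\le c\gFW$. By \eqref{FK}, for $T\le t$,
\[
\psi_t(0,0)\ge\bE\big[\e^{-cL_T}\psi_0(U_t,U_t')\big]-c\,[H(\infty)-H(T)].
\]
Condition on the lineages up to time $T$. By admissibility, the first term tends to $\gFW(\theta)\bE[\e^{-cL_T}]$ as $t\to\infty$. Let $T\to\infty$ and use Jensen's inequality to get $\liminf_t\psi_t(0,0)\ge\gFW(\theta)\e^{-cH(\infty)}$.

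(c) By monotonicity, $\hat f_\lambda(q)\ge(1-\e^{-1})f_\lambda(1/q)/q$. Together with Hilbert's inequality $\iint f(s)f(t)(s+t)^{-1}\d s\,\d t\le\pi\int f^2$, this gives
\begin{equation}\label{Hil}
\tfrac13\int_0^\infty f_\lambda^2\le\int_0^\infty\frac{\d q}{(\lambda+\Psi(q))^2}\le\pi\int_0^\infty f_\lambda^2.
\end{equation}
The range $q\ge1$ contributes at most $1$. Integrate over $\mu$.
\end{proof}

We need a quantitative form of (a). Start both lineages at $0$ and put $\chi(t)=\bE[\e^{-cL_t}]$. From $1-\e^{-cL_t}=c\int_0^t\e^{-c(L_t-L_s)}\d L_s$ we get $1-\chi=c\,h*\chi\ge cH\chi$, because $\chi$ is decreasing. So \eqref{up} gives, for every initial state and every $\xi$,
\begin{equation}\label{omega}
\E[\gFW(x_\xi(t))]\le\omega_g(H(t)).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T.ren}]
Integrating \eqref{var} against the law of $\mathcal T$ gives
\[
\gFW(\theta)-\bar H(t)(\CF_tg)(\theta)=\E[\gFW(x_0(\mathcal T))]\ge0.
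\]
Hence $\CF_tg\le1/(4\bar H(t))$, and the right-hand side is at most $\delta_c+1/(4c\bar H(t))$ for every $c$. Since $\bar H(t)\uparrow H(\infty)$, we get convergence when $H(\infty)=\infty$. Otherwise convergence fails by Theorem~\ref{T.dich}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.law}]
Build $\mathcal C$ from $n$ independent lineages by deleting the one with the larger label whenever two surviving lineages collide. The process $s\mapsto\Phi_{t-s}(\mathcal C_s)$ is a martingale apart from the jumps caused by deletions. By \eqref{omega}, a deletion at time $s$ changes it by at most $\min\{1,\omega_g(H(t-s))\}$. So for $T\le t$ the difference in the theorem is at most
\[
n\,\omega_g(H(T))+n^2\sup_{u,v}\bP_{u,v}(\text{collision during }[t-T,t]).
\]
Let $t\to\infty$, use Lemma~\ref{L.lin}(c), and let $T\to\infty$.
\end{proof}

On $\Omega_N$ we split $h=h^{<k}+h^{\ge k}$, where
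\[
h^{\ge k}(y)=\sum_{j\ge k}\mu_jf_{\lambda_j}(y)^2=\|\Pi_kp_y(0,\cdot)\|^2,\qquad h^{<k}(y)=\|(I-\Pi_k)p_y(0,\cdot)\|^2.
\]
Both parts are completely monotone.

\begin{proof}[Proof of Theorem~\ref{T.size}]
{\bf 1.} Start two lineages independently and uniformly in $B_k$, and let $\sigma$ be their first collision time. Then $h^{\ge k}(s)=\bE[h(s-\sigma);\sigma\le s]$. By \eqref{mild} and admissibility, uniformly in $k$,
\[
\E[(X_k(t)-\theta)^2]=(h^{\ge k}*\bar g)(t)+o(1)=\bE[(h*\bar g)(t-\sigma);\sigma\le t]+o(1).
\]
By \eqref{var} and \eqref{omega}, $(h*\bar g)(s)\to\gFW(\theta)$ as $s\to\infty$. With Lemma~\ref{L.lin}(c) we obtain
\[
\begin{aligned}
\E[(X_k(t)-\theta)^2]&=\gFW(\theta)\,\bP(\sigma\le t)+o(1),\\
\E[\gFW(X_k(t))]&=\gFW(\theta)\,\bP(\sigma>t)+o(1).
\end{aligned}
\]
Also,
\[
\int_0^th^{\ge k}\le H(t)\bP(\sigma\le t)\le\int_0^{2t}h^{\ge k}\le2\int_0^th^{\ge k},
\]
and $\int_0^th^{\ge k}=H(t)-H_k(t)$. This proves the second equivalence, and the implication $\Leftarrow$ in the first.

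{\bf 2.} Put $Q(s)=\bP(\sigma>s)$. Its Laplace transform is $\hat h^{<k}(q)/(q\hat h(q))$. By \eqref{St}, $Q=b\,h^{<k}+h^{<k}*v$ with $b\ge0$ and $v$ completely monotone. Hence
\[
\frac{Q(s)}s=\frac{b\,h^{<k}(s)}s+\int_0^1h^{<k}(ys)\,v((1-y)s)\,\d y
\]
is completely monotone, and therefore log-convex. For $\delta\in(0,\frac12)$, interpolation between $\delta t$ and $t$ gives $Q(2\delta t)\le2Q(t)^{\delta/(1-\delta)}$. Since $H$ is concave,
\[
H_k(t)=H(t)-\bE[H(t-\sigma);\sigma\le t]\le H(t)\,[Q(2\delta t)+2\delta].
\]
So $Q(t)\to0$ implies $H_k(t)/H(t)\to0$.
\end{proof}

\section{Proofs: Fisher-Wright limit for the martingale}\label{s.mart}

In this section $\G$ is arbitrary and the initial law is translation invariant. Fix $t$ and put
\[
\kappa=\kappa(t),\qquad\iota=\sup_{s\ge t/2}\|\bar z_s(0)-\theta\|_2.
\]
For $s\le R\le t$ put
\[
M_R^{s,\xi}=\E[x_\xi(t-s)\mid\CA_{t-R}],\qquad M_R=M_R^{0,0}.
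\]
As $R$ decreases from $t$ to $0$, $M_R$ is a continuous martingale. By \eqref{mild}, its quadratic variation between $R$ and $r\le R$ is
\[
V(r,R)=\int_r^R\sum_\eta p_y(0,\eta)^2\,g(x_\eta(t-y))\,\d y.
\]

\begin{proposition}{\bf [Martingale limit]}\label{P.mart}
Fix $g$ and $\theta$. Consider any sequence of systems and times $t$ along which
\begin{equation}\label{L}
H(t)\to\infty,\qquad\kappa/H(t)\to0,\qquad\iota\to0.
\end{equation}
Then, with $r_\beta$ as in \eqref{rbeta}, $(M_{r_\beta})_{\beta\in[0,1]}$ converges in law in $C[0,1]$ to $(W(\log(1/\beta)))_{\beta\in[0,1]}$.
\end{proposition}

The proof needs two lemmas.

\begin{lemma}{\bf [Shifts]}\label{L.shift}
Let $0<R\le t$. Let $\sigma$ be a stopping time for two lineages $U,U'$ started at $0$, such that $U_\sigma$ is active on $\{\sigma\le R/2\}$. Then
\[
\sup_{s\le R/2}\|M_R^{s,0}-M_R\|_2^2+\bE\big[\|M_R^{\sigma,U_\sigma}-M_R\|_2^2;\,\sigma\le R/2\big]\le C\Big(\iota^2+\frac\kappa{H(R)}\Big).
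\]
\end{lemma}

\begin{proof}
By \eqref{mild}, for $s\le R/2$,
\[
\|M_R^{s,\xi}-M_R\|_2^2\le4\iota^2+\int_R^t\|p_{y-s}(\xi,\cdot)-p_y(0,\cdot)\|^2\,\bar g(t-y)\,\d y.
\]
The squared norm is at most $2\|p_{y-s}(0,\cdot)-p_y(0,\cdot)\|^2+2D_y(\xi)$, where $D_y(\xi)=\|p_y(\xi,\cdot)-p_y(0,\cdot)\|^2$.

\emph{Shift in time.} Since $(f_\lambda(y-s)-f_\lambda(y))^2\le f_\lambda(y-s)^2-f_\lambda(y)^2$, we have
\[
\|p_{y-s}(0,\cdot)-p_y(0,\cdot)\|^2\le\varphi(y):=h(y-R/2)-h(y).
\]
The function $\varphi$ is non-increasing because $h$ is convex. Moreover, $R\varphi(R)\le2\kappa$ and $\int_R^\infty\varphi\le\int_{R/2}^Rh\le\kappa$. By Lemma~\ref{L.w}, this term contributes at most $C\kappa/H(R)$.

\emph{Shift in space.} Let $\Gamma_y$ be the kernel of the operator $p_y^2$, so that $D_y(\xi)=2\Gamma_y(0,0)-2\Gamma_y(\xi,0)$. The operator $-\sa\,p_y^2$ is positive semi-definite and translation invariant, so its largest entries are on the diagonal. Hence
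\[
(\sa D_y)(\xi)\le2\int\lambda f_\lambda(y)^2\mu(\d\lambda)\quad\text{for all }\xi.
\]
Apply Dynkin's formula to $D_y$, evaluated at the colony of $U$, up to time $\sigma\wedge R$. A lineage migrates only while active, and $D_y(0)=0$. Therefore
\[
\bE[D_y(U_\sigma);\,\sigma\le R/2]\le2\varphi_R(y).
\]
By Lemmas~\ref{L.lin}(b) and \ref{L.w}, this term also contributes at most $C\kappa/H(R)$.
\end{proof}

\begin{lemma}{\bf [Quadratic variation]}\label{L.qv}
Let $0<r\le R\le t$ and $\hat V=\E[V(r,R)\mid\CA_{t-R}]$. Then
\begin{align}
&\hat V\le\frac{H(R)-H(r)+\kappa}{4H(R)}\quad\text{a.s.},\label{qv1}\\
&\E\Big|\hat V-\Big(1-\frac{H(r)}{H(R)}\Big)\gFW(M_R)\Big|\le C\Big(\iota+\sqrt{\frac\kappa{H(R)}}\Big)+\omega_g\Big(\frac{H(R)}2\Big).\label{qv2}
\end{align}
\end{lemma}

\begin{proof}
Start two lineages at $0$ and let $\sigma$ be their first collision time in $[r,\infty)$. Put
\[
G(y,\eta)=\E[g(x_\eta(t-y))\mid\CA_{t-R}],\qquad v(s,\xi)=\mathrm{Var}(x_\xi(t-s)\mid\CA_{t-R}).
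\]
By the definition of $V$ and by \eqref{mild},
\[
\hat V=\bE_{0,0}\int_r^RG(y,U_y)\,\d L_y,\qquad v(s,\xi)=\bE_{\xi,\xi}\int_0^{R-s}G(s+y,U_y)\,\d L_y.
\]
The strong Markov property at $\sigma$ gives the key identity
\begin{equation}\label{key}
\hat V=\bE[v(\sigma,U_\sigma);\,\sigma\le R].
\end{equation}
Next, $H(R)-H(r)=\bE[H(R-\sigma);\sigma\le R]$. Combine this with \eqref{hit} for $s=R$, and use that $H(2y)-H(y)\le\kappa$ for $y\le t$. We get
\begin{equation}\label{sig}
0\le\bP(\sigma\le R)-\Big(1-\frac{H(r)}{H(R)}\Big)\le\frac\kappa{H(R)},\qquad\bP(R/2<\sigma\le R)\le\frac{2\kappa}{H(R)}.
\end{equation}
Since $v\le\frac14$, \eqref{qv1} follows. For $s\le R/2$, the Markov property and \eqref{omega} give
\[
0\le\gFW(M_R^{s,\xi})-v(s,\xi)=\E[\gFW(x_\xi(t-s))\mid\CA_{t-R}]\le\omega_g(H(R)/2),
\]
because $H(R-s)\ge H(R)/2$. Insert this into \eqref{key} and replace $M_R^{\sigma,U_\sigma}$ by $M_R$, using Lemma~\ref{L.shift}. With \eqref{sig}, this proves \eqref{qv2} when $\kappa\le H(R)$. Otherwise \eqref{qv2} is trivial.
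\end{proof}

\begin{proof}[Proof of Proposition~\ref{P.mart}]
{\bf 1. Second moments.} We have $\E[\gFW(M_r)\mid\CA_{t-R}]=\gFW(M_R)-\hat V$. So \eqref{qv2} and \eqref{L} give, for $0<\beta\le\beta'\le1$,
\begin{equation}\label{mp}
\E\Big|\E\big[\gFW(M_{r_\beta})\mid\CA_{t-r_{\beta'}}\big]-\frac\beta{\beta'}\,\gFW(M_{r_{\beta'}})\Big|\to0.
\end{equation}
Also $M_{r_1}=\bar z_t(0)\to\theta$. In particular,
\begin{equation}\label{small}
\E[V(0,r_\beta)]=\E[(x_0(t)-M_{r_\beta})^2]\le\E[\gFW(M_{r_\beta})]\to\beta\gFW(\theta).
\end{equation}

{\bf 2. Tightness.} Put $\Delta=(H(R)-H(r)+\kappa)/H(r)$. By \eqref{qv1}, $\E[V(r,y)\mid\CA_{t-y}]\le\Delta/4$ for all $y\in[r,R]$. Write $V(r,R)^2=2\int_r^RV(r,y)\,\partial_yV(r,y)\,\d y$. Since $\partial_yV(r,y)$ is $\CA_{t-y}$-measurable, $\E[V(r,R)^2]\le\Delta^2/8$. By the Burkholder-Davis-Gundy inequality,
\[
\E\Big[\sup_{r\le y\le R}|M_y-M_R|^4\Big]\le C\Delta^2.
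\]
Cut $[\beta_0,1]$ into equal intervals of length $\delta$. On each of them $\Delta\le(\delta+o(1))/\beta_0$, so the fourth moments of the oscillations add up to at most $C\delta/\beta_0^2+o(1)$. On $[0,\beta_0]$, Doob's inequality and \eqref{small} bound the second moment of the oscillation by $C\beta_0+o(1)$. This proves tightness in $C[0,1]$.

{\bf 3. Identification.} Take a limit point and call it $\tilde W(s)$ in the time $s=\log(1/\beta)$. It is a continuous martingale in $[0,1]$ started at $\theta$. By \eqref{mp}, $\e^s\gFW(\tilde W(s))$ is a martingale too. It\^o's formula then gives $\d\langle\tilde W\rangle(s)=\gFW(\tilde W(s))\,\d s$. So $\tilde W$ is a weak solution of the equation for $W$, whose law is unique by \cite{YW71}.
\end{proof}

\section{Proofs: Fisher-Wright limit for the block averages}\label{s.block}

\subsection{From the martingale to spatial averages}

For a probability measure $\nu$ on $\G$, put $h^\nu(y)=\|\nu p_y\|^2$ and $\varphi^\nu(y)=\|(\nu-\delta_0)p_y\|^2$. Both are non-increasing by the spectral theorem, and $h^\nu\le h$.

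\begin{lemma}{\bf [Spatial averages]}\label{L.av}
Assume \eqref{L}. Let $r\le t$ satisfy $H(r)/H(t)\to\beta\in(0,1]$, and let $\nu$ (depending on $t$) satisfy
\[
\int_0^rh^\nu+r\varphi^\nu(r)+\int_r^\infty\varphi^\nu=o(H(t)).
\]
Then $\int_0^rh^\nu(y)\bar g(t-y)\,\d y\to0$ and $\|\sum_\xi\nu(\xi)x_\xi(t)-M_r\|_2\to0$.
\end{lemma}

\begin{proof}
By \eqref{mild}, the square of the norm is at most
\[
4\iota^2+\int_0^rh^\nu(y)\bar g(t-y)\,\d y+\int_r^t\varphi^\nu(y)\bar g(t-y)\,\d y.
\]
The last term tends to $0$ by Lemma~\ref{L.w}. Split the middle term at $r_\delta$, where $0<\delta<\beta$. The part over $[0,r_\delta]$ is at most $\E[V(0,r_\delta)]\le\delta+o(1)$, by \eqref{small}. By Lemma~\ref{L.w}, the rest is at most $\int_0^rh^\nu/(2\delta H(t))\to0$. Let $\delta\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.Z2}]
Here constants may depend on $a$. The symbol $\lambda(\omega)$ of $-\sa$ is comparable to $|\omega|^2$ on $[-\pi,\pi]^2$. Hence $\mu([0,\lambda])\asymp\min(\lambda,1)$, and Theorem~\ref{T.dich}(c) gives the criterion. By \eqref{fb},
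\[
sh(s)\le s\int\min(1,(\lambda s)^{-2})\,\mu(\d\lambda)\le C.
\]
So $\kappa$ is bounded, and \eqref{L} holds in the clustering regime. Let $r=r_\beta$ and let $\nu$ be uniform on the box of radius $\ell(r)^{1/2}$. Then $\int_0^rh^\nu\le\|\nu\|^2\int_0^rf_0^2\le1$. Moreover $|1-\hat\nu(\omega)|^2\le C\ell(r)\lambda(\omega)$, so $\varphi^\nu\le C\varphi_r$. Now apply Lemma~\ref{L.lin}(b), Lemma~\ref{L.av} and Proposition~\ref{P.mart}.
\end{proof}

\subsection{Levels and times}

From now on $\G=\Omega_N$. Put $J^*(t)=\max_kJ_k(t)$.

\begin{lemma}{\bf [Levels and times]}\label{L.lev}
Let $0<r\le t$ and $k=n(r)$. Then
\[
\int_0^rh^{\ge k}\le8J_k(r),\qquad rh^{<k}(r)+\int_r^\infty h^{<k}\le CJ^*(t).
\]
Consequently $\kappa(t)\le CJ^*(t)$, and $H(r)$, $H_k(t)$, $A_k$ differ by at most $CJ^*(t)$.
\end{lemma}

\begin{proof}
By \eqref{Lap}, $f_\lambda=f_{\lambda'}+(\lambda'-\lambda)f_{\lambda'}*f_\lambda$. For $\lambda\le\lambda'$, Young's inequality gives
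\[
\|f_\lambda\|_{L^2[0,r]}\le\big(1+(\lambda'-\lambda)F_\lambda(r)\big)\|f_{\lambda'}\|_{L^2[0,r]}.
\]
Since $F_\lambda(r)\le\min(\ell(r),1/\lambda)$, we obtain for $j\ge i$
\begin{equation}\label{geo}
J_j(r)\le4N^{i-j}J_i(r)\quad\text{if }\lambda_i\ell(r)\le1\text{ or }\lambda_i\le2\lambda_j.
\end{equation}
Taking $i=k$ and summing gives the first bound. By \eqref{fb} and Lemma~\ref{L.lin}(a), for every $j$,
\begin{equation}\label{tail}
\mu_j\Big[rf_{\lambda_j}(r)^2+\int_r^\infty f_{\lambda_j}^2\Big]\le\frac{2\mu_jf_{\lambda_j}(r)}{\lambda_j}\le\frac{84\,J_j(r)}{\lambda_j\ell(r)}.
\end{equation}
Sort the levels $j<k$ into the groups $\{j\colon2^l<\lambda_j\ell(r)\le2^{l+1}\}$, $l\in\N_0$. By \eqref{geo}, the $J_j(r)$ in one group add up to at most $8J^*(t)$. Summing \eqref{tail} over the groups gives the second bound. For the consequences, use $rh^{\ge k}(r)\le\int_0^rh^{\ge k}$ and $H_k(r)\le H_k(t)\le A_k$.
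\end{proof}

\begin{proposition}{\bf [Uniformity in the level]}\label{P.block}
Fix $g$ and $\theta$. Consider any sequence of hierarchical systems and times, in which $N$ may vary, such that $H(t)\to\infty$, $J^*(t)/H(t)\to0$ and $\iota\to0$. Then \eqref{L} holds, and with $\beta(k)=H_k(t)/H(t)$,
\[
\sup_{k\ge0}|X_k(t)-M_{r_{\beta(k)}}|\to0\quad\text{in probability}.
\]
\end{proposition}

\begin{proof}
Lemma~\ref{L.lev} gives \eqref{L}. If $\nu$ is uniform on $B_k$, then $h^\nu=h^{\ge k}$ and $\varphi^\nu=h^{<k}$. So by Lemmas~\ref{L.av} and \ref{L.lev},
\begin{equation}\label{XM}
\|X_{n(r)}(t)-M_r\|_2\to0\quad\text{whenever }r\le t,\ H(r)/H(t)\to\beta\in(0,1].
\end{equation}
Let $\mathcal I_k$ be the $\sigma$-field of events of the configuration at time $t$ that are invariant under the finite group $B_k$. By translation invariance, $X_k(t)=\E[x_0(t)\mid\mathcal I_k]$. So $(X_k(t))_k$ is a reverse martingale.

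Fix $l\in\N$. Put $k_0=0$ and $k_i=n(r_{i/l})$ for $1\le i\le l$. By Lemma~\ref{L.lev}, $\beta(k_i)\to i/l$. Doob's inequality, \eqref{XM} and Proposition~\ref{P.mart} give
\[
\begin{aligned}
&\limsup\sum_{i<l}\E\Big[\max_{k_i\le k\le k_{i+1}}|X_k(t)-X_{k_{i+1}}(t)|^4\Big]\\
&\qquad\le C\sum_{i<l}\E\big|W(\log\tfrac li)-W(\log\tfrac l{i+1})\big|^4.
\end{aligned}
\]
The right-hand side tends to $0$ as $l\to\infty$, because $W$ is a bounded continuous martingale on $[0,\infty]$. Likewise,
\[
\E\Big[\sup_{k\ge k_l}|X_k(t)-\theta|^2\Big]\le4\,\E|X_{k_l}(t)-\theta|^2\to0.
\]
The claim follows from \eqref{XM} at the grid points and the tightness of $(M_{r_\beta})$ in $C[0,1]$.
\end{proof}

\subsection{Proof of Theorem~\ref{T.FW}}

\begin{proof}
{\bf Part (a).} By \eqref{geo} and \eqref{Lind}, and since $n(t)\to\infty$,
\[
J^*(t)\le4\max_{k\le n(t)}J_k=o(A_{n(t)}).
\]
By Lemma~\ref{L.lev} with $r=t$, it follows that $H(t)\sim A_{n(t)}$ and
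\[
\sup_k\big|\beta(k)-\min(1,A_k/A_{n(t)})\big|\to0.
\]
Now (a) follows from Propositions~\ref{P.mart} and \ref{P.block} and Skorohod's representation theorem. Since $W$ is continuous on $[0,\infty]$, (a) and \eqref{Lind} also imply that $\sup_k|X_{k+1}(t)-X_k(t)|\to0$ in probability.

{\bf Part (b).} Write $\eps=\eps_m$, fix $T>1$ and put $R=T/\eps$. Since $H(R)-H(1/\eps)\le T\kappa$, we have $H(R)/H(t)\to\beta$, and $R<t$ eventually. By \eqref{SDE},
\[
\begin{aligned}
y_{0,m}(t)-M_R={}&\int_0^{R/2}\eps\e^{-\eps s}\big[x_0(t-s)-M_R^{s,0}\big]\d s+\int_0^{R/2}\eps\e^{-\eps s}\big[M_R^{s,0}-M_R\big]\d s\\
&+\e^{-T/2}\big[y_{0,m}(t-R/2)-M_R\big].
\end{aligned}
\]
By \eqref{mild}, the first term is a stochastic integral over $[t-R,t]$ whose kernel lies between $0$ and $\eps\int_0^Rp_s(0,\cdot)\,\d s$. By Lemmas~\ref{L.lin}(b) and \ref{L.w}, its variance is at most
\[
4\eps^2R\kappa\cdot\frac R{2H(R)}=\frac{2T^2\kappa}{H(R)}\to0.
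\]
The second term tends to $0$ in $L^2$ by Lemma~\ref{L.shift}. By tightness and \eqref{XM}, $M_R-X_{n(1/\eps)}(t)\to0$ in $L^2$. Letting $T\to\infty$, we get $\|y_{0,m}(t)-X_{n(1/\eps)}(t)\|_2\to0$. The conditional expectation of this difference given $\mathcal I_k$ is $Y_{m,k}(t)-X_{k\vee n(1/\eps)}(t)$. Doob's inequality gives (b).

{\bf Part (c).} Let $M^i_r=\E[x_{\xi^i}(t)\mid\CA_{t-r}]$. These martingales are jointly tight, and \eqref{mp} holds for each of them in the common filtration.

If $\beta>\beta_{ij}$, then eventually $n(r_\beta)\ge k_{ij}$, so the blocks of level $n(r_\beta)$ around $\xi^i$ and $\xi^j$ coincide. By \eqref{XM}, $M^i_{r_\beta}-M^j_{r_\beta}\to0$.

If $0<\beta<\beta_{ij}$, then eventually $k:=n(r_\beta)\le k_{ij}$. Since $(\Pi_l-\Pi_{l+1})(\xi^i,\xi^j)\le\mu_l1_{\{l\ge k_{ij}\}}$, we have
\[
0\le\sum_\eta p_y(\xi^i,\eta)p_y(\xi^j,\eta)\le h^{\ge k}(y).
\]
So the covariation of $M^i$ and $M^j$ over $[0,r_\beta]$ is non-negative, with mean at most $\int_0^{r_\beta}h^{\ge k}(y)\bar g(t-y)\,\d y$. This tends to $0$ by Lemma~\ref{L.av}.

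Thus in every limit point $W^i=W^j$ up to time $\log(1/\beta_{ij})$, and their covariation is constant afterwards. Between two consecutive splitting times, the distinct coordinates therefore solve the Fisher-Wright equation with independent Brownian motions. This determines the law. Proposition~\ref{P.block} passes from the $M^i$ to the block averages.

{\bf Necessity of \eqref{Lind}.} Suppose that $J_k\ge\delta A_{k+1}$ for some $\delta>0$ and infinitely many $k$. For these $k$ define $t_k$ by $\lambda_k\ell(t_k)=1$, so that $n(t_k)=k$ and $t_k\to\infty$. By \eqref{tail}, $J_k\le85J_k(t_k)$. By Lemma~\ref{L.lev}, $H(t_k)\le8A_{k+1}$. Hence $J_k(t_k)\ge\delta'H(t_k)$ with $\delta'=\delta/680$. By \eqref{mild},
\[
\E[(X_{k+1}(s)-X_k(s))^2]\ge(\mu_kf_{\lambda_k}^2*\bar g)(s).
\]
Therefore
\[
\int_0^{2t_k}\E\Big[\sup_j|X_{j+1}(s)-X_j(s)|^2\Big]\d s\ge J_k(t_k)\int_0^{t_k}\bar g\ge\delta'\int_0^{t_k}h*\bar g\sim\delta'\gFW(\theta)\,t_k.
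\]
So the integrand does not tend to $0$ as $s\to\infty$.
\end{proof}

\section{Proofs: mean-field limit and explicit coefficients}\label{s.cor}

We use that monotone functions converge at the continuity points of the limit when their Laplace transforms converge.

\begin{proof}[Proof of Corollary~\ref{C.mf}]
Fix $k<n$ and let $N\to\infty$. Then $N^k\lambda_k\to c_k$ and
\[
N^k\Psi(qN^{-k})\to\frac q{E_k}+\frac{K_ke_kq}{q+e_k}.
\]
By \eqref{Lap}, $f_{\lambda_k}(N^ky)$ converges to the function $f(y)$ with Laplace transform
\[
\frac{b_1q+b_0}{q^2+d_1q+d_0},\qquad
\begin{aligned}
b_1&=E_k,&b_0&=E_ke_k,\\
d_1&=E_kc_k+e_k+E_kK_ke_k,&d_0&=E_kc_ke_k.
\end{aligned}
\]
By Plancherel, $\int_0^\infty f^2=(b_1^2d_0+b_0^2)/(2d_0d_1)=J_k^\infty$. By \eqref{fb}, the convergence is dominated by $\min(1,1/(c_ky))$. Hence $J_k(t_N)\to J_k^\infty$. Since $h^{\ge n}\le N^{-n}$ and $t_N\ll N^n$, the levels $k\ge n$ are negligible. So $H(t_N)\to A_n^\infty$, and in the same way $\bar H(t_N)\to A_n^\infty$.

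Apply the result quoted from \cite{GHO21} at the times $yt_N$, $y>0$. By dominated convergence, $\CF_{t_N}g\to\CF^{(n)}g$. The first claim now follows from Theorem~\ref{T.ren}, because $\omega_g$ is upper semi-continuous.

For the second claim, choose $N=N_n$ so large that two things hold. First, $(X_k(t_N))_{k\le n}$ is within Prohorov distance $1/n$ of $(X_k^n)_{k\le n}$ in the maximum norm. Second,
\[
\sum_{k<n}|J_k(t_N)-J_k^\infty|+\sum_{k\ge n}J_k(t_N)\le1/n.
\]
Since $\max_{k<n}J_k^\infty=o(A_n^\infty)$ and $\iota=0$, Propositions~\ref{P.mart} and \ref{P.block} apply to this sequence of systems.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C.ex}]
Here constants may depend on $N$ and the coefficients.

(a) Put $\Lambda(q)=\Psi(q)/q=1+\sum_mK_m\eps_m/(q+\eps_m)$ and $j=\lfloor\log_N(1/q)\rfloor$, and let $q\downarrow0$. We have $\eps_m=N^{-m+o(m)}$. So the terms with $m\le(1-\delta)j$ equal $K_m(1-o(1))$ uniformly, and those with $m\ge(1+\delta)j$ add up to $o(1)$. Since $E_j$ is regularly varying, $\Lambda(q)\sim1/E_j$. In particular, $\Lambda$ is slowly varying. By Karamata's Tauberian theorem and the monotone density theorem \cite[Section 1.7]{BGT87}, $f_0(t)\sim1/\Lambda(1/t)$. Hence $\log\ell(t)\sim\log t$. Since $\lambda_k\sim c_kN^{-k}/(1-N^{-1})$, we get $n(t)\sim\log_Nt$.

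Let $\lambda\downarrow0$, and put $S=\Lambda(\lambda)/\lambda$ and $\tilde f(y)=\Lambda(\lambda)f_\lambda(Sy)$. Since $\log S\sim\log(1/\lambda)$, we have $\Lambda(q/S)\sim\Lambda(\lambda)$. So the Laplace transform of $\tilde f$ satisfies
\[
\frac1{1+q\Lambda(q/S)/\Lambda(\lambda)}\to\frac1{1+q},
\]
and $\tilde f(y)\to\e^{-y}$. By \eqref{fb}, $\tilde f(y)\le1/y$. By $f_\lambda\le f_0$ and Potter's bounds \cite[Theorem 1.5.6]{BGT87}, $\tilde f(y)\le Cy^{-1/4}$ for $y\le1$. Dominated convergence gives $\int_0^\infty f_\lambda^2\sim1/(2\lambda\Lambda(\lambda))$, and this gives the asymptotics of $J_k$.

Summing, we find that $A_n$ is bounded if $\varkappa<0$, and regularly varying with index $\varkappa$ if $\varkappa>0$. If $\varkappa=0$, then $A_n\sim C\log n$ for $\alpha\ne1$ and $A_n\sim C\log\log n$ for $\alpha=1$. Apply Theorems~\ref{T.dich} and \ref{T.FW}(a).

(b) For $q\le1$ we have $\Psi(q)\asymp q+\sum_mK^m\min(q,(e/N)^m)\asymp q^\gamma$, where $\gamma=\log(N/Ke)/\log(N/e)\in(0,1)$. Also $\lambda_k\asymp(c/N)^k$. Put $\varrho=N^{-1}(N/c)^{2-1/\gamma}$. Taking logarithms shows that $\varrho\ge1$ is equivalent to \eqref{expcrit}, and that $\varrho=1$ corresponds to equality.

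If $\gamma\le\frac12$, then $\varrho<1$, and \eqref{Hil} gives $J_k=O(kN^{-k})$, so there is coexistence. If $\gamma>\frac12$, then \eqref{Hil} gives $J_k\asymp\varrho^k$. This proves the criterion and the statements about \eqref{Lind}.

Finally let $\varrho>1$ and $n=n(t)$. By \eqref{tail}, $J_k(t)\asymp\varrho^k$ for $k<n$. By \eqref{geo} and the monotonicity of $f_\lambda$ in $\lambda$, $J_k(t)\asymp\varrho^nN^{n-k}$ for $k\ge n$. Hence $H_k(t)/H(t)\to0$ if and only if $k-n\to-\infty$, and $H_k(t)/H(t)\to1$ if and only if $k-n\to+\infty$.
\end{proof}

\begin{thebibliography}{BCGH95}
\bibitem[BCGH95]{BCGH95} J.-B.~Baillon, Ph.~Cl\'ement, A.~Greven, F.~den Hollander, On the attracting orbit of a non-linear transformation arising from renormalization of hierarchically interacting diffusions, I: The compact case, \emph{Canad.\ J.\ Math.} 47 (1995) 3--27.
\bibitem[BGT87]{BGT87} N.H.~Bingham, C.M.~Goldie, J.L.~Teugels, \emph{Regular Variation}, Cambridge University Press, 1987.
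\bibitem[CFG96]{CFG96} J.T.~Cox, K.~Fleischmann, A.~Greven, Comparison of interacting diffusions and an application to their ergodic theory, \emph{Probab.\ Theory Relat.\ Fields} 105 (1996) 513--528.
\bibitem[CG94]{CG94} J.T.~Cox, A.~Greven, Ergodic theorems for infinite systems of locally interacting diffusions, \emph{Ann.\ Probab.} 22 (1994) 833--853.
\bibitem[CGr86]{CGr86} J.T.~Cox, D.~Griffeath, Diffusive clustering in the two dimensional voter model, \emph{Ann.\ Probab.} 14 (1986) 347--370.
\bibitem[DG93]{DG93} D.A.~Dawson, A.~Greven, Hierarchical models of interacting diffusions: multiple time scale phenomena, phase transition and pattern of cluster-formation, \emph{Probab.\ Theory Relat.\ Fields} 96 (1993) 435--473.
\bibitem[DuG22]{DuG22} A.~Dunlap, Y.~Gu, A forward-backward SDE from the 2D nonlinear stochastic heat equation, \emph{Ann.\ Probab.} 50 (2022), arXiv:2010.03541.
\bibitem[EF96]{EF96} S.N.~Evans, K.~Fleischmann, Cluster formation in a stepping-stone model with continuous, hierarchically structured sites, \emph{Ann.\ Probab.} 24 (1996) 1926--1952.
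\bibitem[FG94]{FG94} K.~Fleischmann, A.~Greven, Diffusive clustering in an infinite system of hierarchically interacting diffusions, \emph{Probab.\ Theory Relat.\ Fields} 98 (1994) 517--566.
\bibitem[GH22]{GH22} A.~Greven, F.~den Hollander, Spatial populations with seed-bank: finite-systems scheme, arXiv:2209.10086.
\bibitem[GH26]{GH26} A.~Greven, F.~den Hollander, Continuum hierarchical Cannings process: I.\ Construction, duality and dichotomy, arXiv:2611.12641.
\bibitem[GHO21]{GHO21} A.~Greven, F.~den Hollander, M.~Oomen, Spatial populations with seed-bank: renormalisation on the hierarchical group, arXiv:2110.02714.
\bibitem[GHO22]{GHO22} A.~Greven, F.~den Hollander, M.~Oomen, Spatial populations with seed-bank: well-posedness, duality and equilibrium, \emph{Electron.\ J.\ Probab.} 27 (2022), arXiv:2004.14137.
\bibitem[K96]{K96} A.~Klenke, Different clustering regimes in systems of hierarchically interacting diffusions, \emph{Ann.\ Probab.} 24 (1996) 660--697.
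\bibitem[SS80]{SS80} T.~Shiga, A.~Shimizu, Infinite dimensional stochastic differential equations and their applications, \emph{J.\ Math.\ Kyoto Univ.} 20 (1980) 395--416.
\bibitem[SSV12]{SSV12} R.L.~Schilling, R.~Song, Z.~Vondra\v{c}ek, \emph{Bernstein Functions}, 2nd ed., de Gruyter, 2012.
\bibitem[YW71]{YW71} T.~Yamada, S.~Watanabe, On the uniqueness of solutions of stochastic differential equations, \emph{J.\ Math.\ Kyoto Univ.} 11 (1971) 155--167.
\end{thebibliography}

\end{document}
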